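\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aug}{Aug}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Nilpotent and twisted wreath products]{Homological finiteness properties of nilpotent and twisted wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We decide when a split extension $M\rtimes G$ has type $FP_m$, over any commutative ring, whenever $M$ has an equivariant system of retractions indexed by the finite subsets of a $G$-set $X$. This covers permutational, graph, twisted and verbal wreath products with arbitrary lamp groups.

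Suppose that $M$ is the nilpotent product of class $c$ of copies of a group $H$ with infinite abelianization, permuted by $G$. We prove that $M\rtimes G$ has type $FP_m$ exactly when $H$ and $G$ do and, for $1\le i\le m$, the action of $G$ on $X^{c(i-1)+1}$ has finitely many orbits and stabilizers of type $FP_{m-i}$. The case $c=1$ is a theorem of Bartholdi, Cornulier and Kochloukova. Examples show that the answer depends on $c$ and, for finite $H$, on the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a non-zero commutative ring and $m\ge1$. A group $G$ has type $FP_m(R)$ if $R$ has a resolution by projective $RG$-modules that are finitely generated in degrees at most $m$. For $R=\z$ we write $FP_m$. Both $FP_1(R)$ and $F_1$ amount to finite generation, and for $m\ge2$ type $F_m$ amounts to type $FP_m$ together with finite presentability.

Cornulier \cite{Cor} determined the finitely presented permutational wreath products $H\wr_XG=H^{(X)}\rtimes G$. Bartholdi, Cornulier and Kochloukova \cite[Theorem~A]{BCK} then treated all degrees. If $X\ne\emptyset$ and $H$ has infinite abelianization, they showed that $H\wr_XG$ has type $FP_m$ exactly when $H$ and $G$ do and, for $1\le i\le m$, the action on $X^i$ has finitely many orbits and stabilizers of type $FP_{m-i}$. Kropholler and Martino \cite{KM} proved a homotopical analogue with a graph product in place of $H^{(X)}$. Fournier-Facio, Kropholler, Lyman and Zaremsky \cite[Appendix~A]{FKLZ} used quasi-retractions to extend both results to all infinite $H$.

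In these results the only relations between different lamp groups are commutations, and the stabilizer of a point centralizes the lamp group at that point. We remove both restrictions. Let $\Gamma=M\rtimes G$ and let $X$ be a $G$-set. A \emph{system of retractions} is a family of endomorphisms $\pi_S$ of $M$, indexed by the finite subsets $S\subseteq X$ and with images $M_S$, such that
\[
\pi_S\pi_T=\pi_{S\cap T},\qquad g\pi_S(a)g^{-1}=\pi_{gS}(gag^{-1}),\qquad M_\emptyset=1,\qquad M=\bigcup_SM_S
\]
for $g\in G$ and $a\in M$. The basic examples are direct sums, graph products and verbal products \cite{Moran} of groups $H_x$ permuted by $G$, where $\pi_S$ kills the factors outside $S$.

Let $G_S$ be the pointwise stabilizer of $S$ and put $\Gamma_S=M_S\rtimes G_S$. Consider the finite complex of $R\Gamma_S$-modules
\[
\cK(S):\quad RM_S\to\bigoplus_{x\in S}R[M_S/M_{\{x\}}]\to\cdots\to\bigoplus_{x\in S}R[M_S/M_{S\setminus\{x\}}]\to R .
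\]
It has a summand $R[M_S/M_T]$ in degree $|S\setminus T|$ for each $T\subseteq S$, and its differentials are the alternating sums of the natural projections. Up to a shift, it is the augmented chain complex of a coset complex in the sense of \cite{AH}. Let $d(S)\le\infty$ be the least degree in which $\cK(S)$ has non-zero homology. Type $FP_m$ for complexes is recalled in Section~\ref{prel}; conditions with a negative index are empty.

\bigskip
{\bf Theorem A} {\it Let $\Gamma=M\rtimes G$ have a system of retractions indexed by $X$. The following are equivalent:

1. $\Gamma$ is of type $FP_m(R)$;

2. the complex $\cK(S)$ is of type $FP_m$ over $R\Gamma_S$ for every finite $S\subseteq X$, and the sets $S$ with $d(S)\le m$ form finitely many $G$-orbits.

\noindent If $R$ is a field and all the groups $M_S$ are of type $FP_m(R)$, then the condition on $\cK(S)$ holds if and only if $G_S$ is of type $FP_{m-d(S)}(R)$.}
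\bigskip

For an ordinary wreath product with $H\neq1$ one has $d(S)=|S|$, which accounts for the numbers in \cite{BCK}. Our main application is to a family where the numbers are different. Let $W$ be the free product of copies $H_x$ of $H$, for $x\in X$, and let $W_0$ be the kernel of $W\to H^{(X)}$. Golovin's \emph{nilpotent product of class $c\ge1$} is
\[
M=W/(W_0\cap\gamma_{c+1}W);
\]
see \cite{Golovin,Moran}. The \emph{nilpotent wreath product} is $H\wr^c_XG=M\rtimes G$, where $G$ permutes the copies. Verbal wreath products of this kind go back to Shmel'kin \cite{Shm}, and their analytic properties are studied in \cite{BS}. We have $H\wr^1_XG=H\wr_XG$, and for $H=\z$ the group $M$ is free nilpotent of class $c$ on $X$.

\bigskip
{\bf Theorem B} {\it Let $\Gamma=H\wr_X^cG$ with $X\ne\emptyset$. Suppose that $H$ has infinite abelianization, or that $R$ has prime characteristic $p$ and $H$ maps onto $\z/p$. The following are equivalent:

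1. $\Gamma$ is of type $FP_m(R)$;

2. $H$ and $G$ are of type $FP_m(R)$ and, for $1\le i\le m$, the action of $G$ on $X^{c(i-1)+1}$ has finitely many orbits and stabilizers of type $FP_{m-i}(R)$.

\noindent Condition 2 implies condition 1 for all $H$ and $R$.}
\bigskip

The next theorem contains the homotopical version. In low degrees it needs less of $H$.

\bigskip
{\bf Theorem C} {\it Let $\Gamma=H\wr_X^cG$ with $X\ne\emptyset$. Suppose that $H$ has infinite abelianization, or that $H$ is not perfect and $m\le3$. Then $\Gamma$ is of type $FP_m$ if and only if condition 2 of Theorem B holds for $R=\z$. It is of type $F_m$ if and only if, in addition, $H$ and $G$ are of type $F_m$.}
\bigskip

The exponent $c(i-1)+1$ comes from a sharp vanishing range for the homology of $\cK(S)$, proved in Propositions~\ref{vanish} and~\ref{nonvanish}. For free nilpotent groups and trivial coefficients, the corresponding weights $c+1$ and $2c+1$ in degrees $2$ and $3$ are known from Hopf's formula and from Igusa and Orr \cite{IO}. Szymik \cite{Szymik} gives the rational bound $ci$ in degree $i$.

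Our second application allows the stabilizers to act on the lamp groups, which need not be finitely generated. For a complete graph one obtains the twisted wreath products.

\bigskip
{\bf Theorem D} {\it Let $G$ act on a simplicial graph with vertex set $X$, and let $M$ be the graph product of non-trivial groups $H_x$. Let $\Gamma=M\rtimes G$, for any action with $gH_xg^{-1}=H_{gx}$. The following are equivalent:

1. $\Gamma$ is of type $FP_m(R)$;

2. $G$ is of type $FP_m(R)$, the cliques $S$ with $1\le|S|\le m$ form finitely many orbits, and for each of them the $R\Gamma_S$-module $\bigotimes_{x\in S}\Aug(RH_x)$ is of type $FP_{m-|S|}$.

\noindent If all $H_x$ are of type $FP_m(R)$, the last condition holds if and only if $G_S$ is of type $FP_{m-|S|}(R)$. If $G_{\{x\}}$ centralizes $H_x$, then 1 implies that $H_x$ is of type $FP_m(R)$.}
\bigskip

{\it Remark.} Theorem A assumes nothing about the lamp groups, but its numerical form in Theorem B does need a hypothesis. If $H$ is perfect then $H\wr_X^cG=H\wr_XG$, and Theorem D applies instead. Section~\ref{examples} shows that the equivalence in Theorem B fails for perfect $H$, and also for $H=\z/p$ with $p\ge5$ and $R=\mathbb C$. One integral case is left without a numerical answer: $c\ge2$, $m\ge4$ and $H$ has finite non-trivial abelianization. There Theorem A gives the exact criterion. Condition 2 of Theorem B is sufficient, and it is necessary over $\mathbb F_p$ for the primes $p$ dividing $|H/[H,H]|$; we do not know whether it is necessary over $\z$.

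\subsection*{Structure of the paper}
Section~\ref{prel} contains the homological tools. Theorem A is proved in Section~\ref{split} and Theorem D in Section~\ref{twisted}. In Section~\ref{nilpotent} we study $\cK(S)$ for nilpotent products and deduce Theorems B and C. The examples are in Section~\ref{examples}.

\section{\boldmath Preliminaries on complexes of type $FP_m$}\label{prel}

Modules are left modules, $\otimes$ is taken over $R$, and complexes are chain complexes in non-negative degrees. In this section $m\ge0$ is allowed.

A complex $\cC$ over a ring $\Lambda$ is \emph{of type $FP_m$} if there is a quasi-isomorphism $\cP\to\cC$, where $\cP$ consists of projectives that are finitely generated in degrees at most $m$. For a module $N$, we write $\Ext^k_\Lambda(\cC,N)$ for the group of morphisms $\cC\to N[k]$ in the derived category. A \emph{null system} is a direct system of modules with limit zero. The first lemma is the Bieri--Eckmann criterion \cite[Theorem~1.3]{Bieri}, in the form for complexes due to Brown \cite{Brown}. We recall the proof.

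\begin{lemma}\label{criterion}
(a) A complex $\cC$ is of type $FP_m$ if and only if $\varinjlim\Ext^k_\Lambda(\cC,N_\alpha)=0$ for all $k\le m$ and all null systems $(N_\alpha)$.

(b) A complex $\cP$ of projectives, finitely generated in degrees less than $m$, is of type $FP_m$ if and only if $Z=P_m/\partial P_{m+1}$ is finitely generated.
\end{lemma}

\begin{proof}
A map from a finitely generated module to a null system is eventually zero. Hence type $FP_m$ implies the vanishing in (a).

Let $\cP$ be as in (b) and assume this vanishing. The quotients $Z/Z'$ by finitely generated submodules form a null system. So for some $Z'$ the cocycle $P_m\to Z/Z'$ equals $f\partial$, with $f:P_{m-1}\to Z/Z'$. Enlarging $Z'$ makes $f$ zero, and then $Z=Z'$.

If $Z$ is finitely generated, choose a map $P'_m\to P_m$ from a finitely generated free module that is onto modulo boundaries. The map from $P'_m\to P_{m-1}\to\cdots\to P_0$ to $\cP$ is bijective on homology below degree $m$ and onto in degree $m$. Adding free modules in degrees above $m$ makes it a quasi-isomorphism. This proves (b), and (a) follows by induction on $m$.
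\end{proof}

\begin{lemma}\label{basic}
(a) Let $0\to\cC'\to\cC\to\cC''\to0$ be exact. If $\cC'$ and $\cC''$ are of type $FP_m$, so is $\cC$. If $\cC$ is of type $FP_m$, then $\cC''$ is of type $FP_m$ if and only if $\cC'$ is of type $FP_{m-1}$.

(b) Suppose that $\Hh_k(\cC)=0$ for $k<d$. Then $\cC$ is of type $FP_{d-1}$. If it is of type $FP_d$, then $\Hh_d(\cC)$ is finitely generated.

(c) Over group rings, type $FP_m$ is preserved by induction from a subgroup. It is preserved and reflected by restriction to a subgroup of finite index.
\end{lemma}

\begin{proof}
Part (a) and the first claim of (b) follow from Lemma~\ref{criterion}(a). If a complex of projectives is exact below degree $d$, its $d$-cycles form a direct summand; this gives the rest of (b). In (c), induction is exact and preserves finitely generated projectives. The claim about finite index follows inductively from Lemma~\ref{criterion}(b).
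\end{proof}

The next lemma extends the argument by which retracts inherit type $FP_m$ (see \cite[Section~2]{BCK}, where it is credited to \AA berg). Let $\Delta\le\Pi\le\Gamma$ be groups and let $\rho:\Pi\to\Delta$ be a retraction. For an $R\Delta$-module $N$ put $I(N)=R\Gamma\otimes_{R\Pi}\rho^*N$. Let $p_N:I(N)\to N$ be the projection onto the summand $1\otimes N$. It is natural and $\Delta$-linear.

\begin{lemma}\label{retract}
Let $\cQ$ be a complex of type $FP_m$ over $R\Gamma$, and let $\cB$ be a complex over $R\Delta$. Suppose that there are chain maps $\iota:\cB\to\cQ$ over $R\Delta$ and $\phi:\cQ\to I(\cB)$ over $R\Gamma$ with $p_{\cB}\phi\iota=\mathrm{id}$. Then $\cB$ is of type $FP_m$ over $R\Delta$.
\end{lemma}

\begin{proof}
The functor $I$ is exact and preserves null systems. Let $(N_\alpha)$ be a null system, $k\le m$ and $\xi\in\Ext^k_{R\Delta}(\cB,N_\alpha)$. The class $I(\xi)\phi\in\Ext^k_{R\Gamma}(\cQ,I(N_\alpha))$ is eventually zero. By naturality of $p$ we have $\xi=p_{N_\alpha}I(\xi)\phi\iota$. So $\xi$ is eventually zero, and Lemma~\ref{criterion} applies.
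\end{proof}

\begin{lemma}\label{extension}
Let $1\to N\to\Delta\to Q\to1$ be an extension of groups and let $d\le m$. Let $\cB$ be a complex over $R\Delta$ that is of type $FP_m$ over $RN$ and has no homology below degree $d$. If $Q$ is of type $FP_{m-d}(R)$, then $\cB$ is of type $FP_m$ over $R\Delta$. The converse holds if there is an $R$-linear surjection $\Hh_d(\cB)\to R$.
\end{lemma}

\begin{proof}
Take exact sequences $0\to Z_{j+1}\to P_j\to Z_j\to0$ of $RQ$-modules, with $Z_0=R$ and $P_j$ free. They split over $R$, and all their terms are $R$-projective. With the diagonal action, $\cB\otimes RQ\cong\Ind_N^\Delta\cB$ is of type $FP_m$. So if $P_0,\dots,P_{j-1}$ are finitely generated, Lemma~\ref{basic}(a) shows that $\cB$ is of type $FP_m$ over $R\Delta$ exactly when $\cB\otimes Z_j$ is of type $FP_{m-j}$. The first claim follows from Lemma~\ref{basic}(b) on taking $j=m-d+1$.

For the converse, let $j\le m-d$ and suppose that $P_0,\dots,P_{j-1}$ are finitely generated. Then $\cB\otimes Z_j$ is of type $FP_d$, so $\Hh_d(\cB)\otimes Z_j$ is finitely generated over $R\Delta$. Hence $\Hh_d(\cB)\otimes(Z_j/Z')=0$ for some finitely generated $RQ$-submodule $Z'$. As $\Hh_d(\cB)$ maps onto $R$, we get $Z_j=Z'$. Thus $P_j$ can be chosen finitely generated too.
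\end{proof}

\section{\boldmath Type $FP_m$ for split extensions with retractions}\label{split}

Fix $\Gamma=M\rtimes G$ and a system of retractions. Note that $M_S\cap M_T=M_{S\cap T}$. Let $\hat G_S$ be the setwise stabilizer of $S$. The group $\hat\Gamma_S=M_S\rtimes\hat G_S$ contains $\Gamma_S$ with finite index.

\subsection{The filtration by supports}
Let $\cC$ be the standard resolution of $R$, whose basis in degree $k$ consists of all simplices $\sigma=(a_0,\dots,a_k)\in M^{k+1}$. The group $\Gamma$ acts on it, $M$ by left multiplication and $G$ by conjugation.

The \emph{support} of $\sigma$ is the smallest $S$ such that all $a_0^{-1}a_i$ lie in $M_S$. It is unchanged by $M$ and equivariant under $G$. It does not increase on passing to a face, and
\begin{equation}\label{supp}
\supp(\pi_S\sigma)\subseteq S\cap\supp\sigma .
\end{equation}
Let $\cC(S)$ be spanned by the simplices with vertices in $M_S$. Let $\cB(S)$ be its quotient by the span of those whose support is a proper subset of $S$. This is a complex over $R\hat\Gamma_S$. It is a version of the cross-effects of Eilenberg and Mac Lane \cite{EM}, formed before taking coinvariants.

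\begin{lemma}\label{BK}
The complexes $\cB(S)$ and $\cK(S)$ are isomorphic in the derived category of $R\Gamma_S$.
\end{lemma}

\begin{proof}
For $T\subseteq S$, the simplices of $\cC(S)$ with support contained in $T$ span a resolution $\cC(S,T)$ of $R[M_S/M_T]$. Form the double complex $\bigoplus_T\cC(S,T)$, with $T$ in degree $|S\setminus T|$ and the same signs as in $\cK(S)$. The augmentations give a quasi-isomorphism from its total complex to $\cK(S)$.

In the direction of $T$, a simplex with support $U$ spans the complex indexed by $U\subseteq T\subseteq S$, which is exact unless $U=S$. So $\cC(S,S)\to\cB(S)$ induces a quasi-isomorphism from the total complex to $\cB(S)$.
\end{proof}

Let $\cC^i$ be spanned by the simplices whose support has at most $i$ elements, so that $\cC^{-1}=0$. A simplex with support $S$ lies in a unique left coset of $M_S$. Therefore
\begin{equation}\label{graded}
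\cC^i/\cC^{i-1}\cong\bigoplus_S\Ind_{\hat\Gamma_S}^\Gamma\cB(S),
\end{equation}
where $S$ runs over representatives of the orbits of $i$-element subsets of $X$.

\subsection{Proof of Theorem A}
By Lemmas~\ref{BK} and~\ref{basic}(c), we may replace $\cK(S)$ and $\Gamma_S$ in condition 2 by $\cB(S)$ and $\hat\Gamma_S$.

\begin{proposition}\label{sufficient}
Condition 2 of Theorem A implies condition 1.
\end{proposition}

\begin{proof}
In \eqref{graded} every summand is of type $FP_m$, and all but finitely many have no homology in degrees at most $m$. By Lemma~\ref{basic} every $\cC^i$ is of type $FP_m$. For large $i$ the complex $\cC/\cC^i$ has no homology in degrees at most $m$. So $\cC$ is of type $FP_m$.
\end{proof}

\begin{proposition}\label{necessary}
Condition 1 of Theorem A implies condition 2.
\end{proposition}

\begin{proof}
We first prove by induction on $i$ that $\cC^i$ is of type $FP_m$, and that condition 2 holds for the sets of size $i$. By the inductive hypothesis and Lemma~\ref{basic}(a), the complex $\cQ=\cC/\cC^{i-1}$ is of type $FP_m$.

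For $|S|\ge i$, let $\phi_S(\sigma)$ be the class of $\pi_S\sigma$ in $\cB(S)$. By \eqref{supp} it vanishes unless $S\subseteq\supp\sigma$. So the maps $\phi_S$ are defined on $\cQ$, and together they give a chain map
\[
\Phi:\cQ\to\bigoplus_{|S|\ge i}\cB(S).
\]
Let $a\in M$ act on $\cB(S)$ through $\pi_S(a)$, and let $G$ permute the summands by conjugation. Then $\Phi$ is $\Gamma$-linear.

Compose $\Phi$ with a quasi-isomorphism $\cP\to\cQ$ from a complex finitely generated in degrees at most $m$. In those degrees the image involves only finitely many orbits of summands. Hence
\begin{equation}\label{almost}
\Hh_k(\phi_S)=0\quad\text{for all $k\le m$ and all $S$ outside finitely many orbits.}
\end{equation}

Let $|S|=i$. Then $\cB(S)$ is a subcomplex of $\cQ$ on which $\phi_S$ is the identity. The sum of the $\cB(S')$ over the orbit of $S$ is $I(\cB(S))$, for
\[
\Delta=\hat\Gamma_S,\qquad \Pi=M\rtimes\hat G_S,\qquad \rho(ag)=\pi_S(a)g .
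\]
By Lemma~\ref{retract}, $\cB(S)$ is of type $FP_m$. By \eqref{almost}, $d(S)>m$ outside finitely many orbits of $i$-element sets. Now \eqref{graded} shows that $\cC^i$ is of type $FP_m$, which completes the induction.

It remains to bound the size of the sets with $d(S)\le m$. We show by induction on $k\le m$ that $\Hh_k(\cB(S))=0$ for all sufficiently large $|S|$. Choose $i$ such that $\Hh_{k-1}(\cB(T))=0$ whenever $|T|\ge i$, and define $\cQ$ as above. For $|S|\ge i$, the image of $\cC(S)$ in $\cQ$ is mapped onto $\cB(S)$ by $\phi_S$. The kernel of this surjection has a finite filtration whose quotients are sums of complexes $\cB(T)$ with $i\le|T|<|S|$. So the kernel has no homology in degree $k-1$, and $\Hh_k(\phi_S)$ is onto. The claim follows from \eqref{almost}.
\end{proof}

The last assertion of Theorem A is a case of part (a) below.

\begin{lemma}\label{numerical}
(a) Suppose that $d(S)\le m$ and that $M_T$ is of type $FP_m(R)$ for all $T\subseteq S$. If $G_S$ is of type $FP_{m-d(S)}(R)$, then $\cK(S)$ is of type $FP_m$ over $R\Gamma_S$. The converse holds if $\Hh_{d(S)}(\cK(S))$ maps $R$-linearly onto $R$.

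(b) If $\Gamma$ is of type $FP_m(R)$ and $G_{\{x\}}$ centralizes $M_{\{x\}}$, then $M_{\{x\}}$ is of type $FP_m(R)$.
\end{lemma}

\begin{proof}
(a) The terms of $\cK(S)$ are of type $FP_m$ over $RM_S$, hence so is $\cK(S)$. Apply Lemma~\ref{extension}.

(b) The complex $\cK(\{x\})$ is $RM_{\{x\}}\to R$. By Proposition~\ref{necessary} it is of type $FP_m$ over $M_{\{x\}}\times G_{\{x\}}$, and the second factor acts trivially. Apply Lemma~\ref{retract} with this product as both $\Gamma$ and $\Pi$, and with $\Delta=M_{\{x\}}$. It follows that $\Aug(RM_{\{x\}})$ is of type $FP_{m-1}$ over $RM_{\{x\}}$.
\end{proof}

\section{Twisted wreath products: proof of Theorem D}\label{twisted}

Here $M_S$ is the graph product over the full subgraph on $S$. If $S$ is a clique, then $\cK(S)$ is the tensor product of the complexes $RH_x\to R$ for $x\in S$. Its homology is the non-zero free $R$-module $\bigotimes_{x\in S}\Aug(RH_x)$, placed in degree $|S|$. So $d(S)=|S|$, and $\cK(S)$ is of type $FP_m$ exactly when this module is of type $FP_{m-|S|}$. For $S=\emptyset$ this says that $G$ is of type $FP_m(R)$.

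Suppose that $x,y\in S$ are distinct and not adjacent, and let $T\subseteq S\setminus\{x,y\}$. Then $M_{T\cup\{x,y\}}$ is the amalgam of $M_{T\cup\{x\}}$ and $M_{T\cup\{y\}}$ over $M_T$. Inducing the augmented chain complex of its Bass--Serre tree gives an exact sequence
\[
0\to R[M_S/M_T]\to R[M_S/M_{T\cup\{x\}}]\oplus R[M_S/M_{T\cup\{y\}}]\to R[M_S/M_{T\cup\{x,y\}}]\to0 .
\]
Filter $\cK(S)$ by $|T|$. The quotients are sums of shifts of these sequences, so $d(S)=\infty$. Theorem D now follows from Theorem A and Lemma~\ref{numerical}.\qed

\section{\boldmath Type $FP_m$ for nilpotent wreath products}\label{nilpotent}

Let $M$ be the nilpotent product of class $c$ of copies $H_x$ of $H$. The endomorphism of $W$ that kills the factors outside $S$ descends to $M$. This gives a system of retractions, and $M_S$ is the nilpotent product of the $H_x$ with $x\in S$. We use $[a,b]=aba^{-1}b^{-1}$, and longer commutators are left-normed. Put
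\[
t_0=0,\qquad t_k=c(k-1)+1\quad(k\ge1).
\]

\subsection{Preliminaries on nilpotent products}
The following facts are classical; short proofs are included.

\begin{lemma}\label{nilp}
(a) The kernel of $W\to M$ is the normal closure of the commutators $[h_0,\dots,h_c]$ with $h_i\in H_{x_i}$ and the $x_i$ not all equal.

(b) If $H$ is finitely generated, the kernel $N$ of $M_S\to H^S$ is finitely generated and nilpotent. If $H$ is perfect, then $N=1$.

(c) Let $|S|>c$ and $a\in M_S$. If $\pi_T(a)=1$ for all $T\subsetneq S$, then $a=1$.
\end{lemma}

\begin{proof}
(a) Let $D$ be this normal closure. Clearly $D\le W_0\cap\gamma_{c+1}W$. In $W/D$ the subgroup $\gamma_{c+1}H_x$ commutes with $H_y$ for $y\ne x$, since $[[h_0,h_1],h_2,\dots,h_c,h]$ is one of the given commutators when $h_i\in H_x$ and $h\in H_y$. So $\gamma_{c+1}(W/D)$ is the product of the commuting normal subgroups $\gamma_{c+1}H_x$. It therefore embeds in $H^{(X)}$.

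(b) By definition $N\cap\gamma_{c+1}M_S=1$, so $N$ embeds in $M_S/\gamma_{c+1}M_S$.

(c) Let $j\le c$. The abelian group $\gamma_jM_S/\gamma_{j+1}M_S$ is generated by commutators that involve at most $j$ factors. So it is killed by $\prod_{x\in S}(1-\pi_{S\setminus\{x\}})$. If $a\in\gamma_jM_S$, this operator fixes the class of $a$. By induction $a\in\gamma_{c+1}M_S$. Also $a\in N$, so $a=1$.
\end{proof}

\subsection{The vanishing range}

\begin{proposition}\label{vanish}
If $|S|>t_k$, then $\Hh_k(\cK(S))=0$.
\end{proposition}

\begin{proof}
We may assume that $X$ is finite, and we ignore $G$. We use only that $M$ has a system of retractions, is generated by the $M_{\{x\}}$, and satisfies Lemma~\ref{nilp}(c).

{\it Step 1: degrees $0$ and $1$.} We have $\cB(S)_0=0$ for $S\ne\emptyset$. Every edge of $\cC(S)$ is homologous to a sum of edges whose supports have at most one element, because $M_S$ is generated by the $M_{\{x\}}$ with $x\in S$. This proves the assertion for $k\le1$. The same argument applies to each quotient of $M$ to which the retractions descend.

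{\it Step 2: a description by derived functors.} The formalism here is modelled on the homology of FI-modules \cite{CE}. An \emph{$M$-diagram} $V$ is a family of $RM_S$-modules $V(S)$, for $S\subseteq X$, with compatible $M_T$-linear maps $V(T)\to V(S)$ for $T\subseteq S$. Put $P_T(S)=RM_S$ if $T\subseteq S$, and $P_T(S)=0$ otherwise. Then $\Hom(P_T,V)=V(T)$, so the $P_T$ are projective generators of the abelian category of diagrams.

Let $J_SV$ be the quotient of $V(S)$ by the submodule generated by the images of the $V(T)$ with $T\subsetneq S$. The functor $J_S$ is right exact and commutes with direct sums, and $J_SP_T=0$ unless $T=S$.

The complexes $\cC(S)$ form a resolution of the constant diagram $\underline R$. It is projective, with one summand $P_{\supp\sigma}$ for each simplex $\sigma$ with first vertex $1$. Applying $J_S$ gives $\cB(S)$. Thus
\[
\Hh_k(\cK(S))\cong L_kJ_S(\underline R).
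\]

We need the following observation. Let $s_0\le s_1\le\cdots$, and suppose that $L_kJ_SV=0$ whenever $|S|>s_k$. Then $V$ has a resolution whose $k$-th term is a sum of diagrams $P_T$ with $|T|\le s_k$. Indeed, the case $k=0$ and induction on $|S|$ show that $V$ is a quotient of a sum $P$ of $P_T$ with $|T|\le s_0$. Let $V'$ be the kernel. For $|S|>s_{k+1}$ we have $J_SP=0$, so $L_kJ_SV'\cong L_{k+1}J_SV=0$. We can therefore repeat the argument with $V'$ and the sequence $s_1,s_2,\dots$.

{\it Step 3: a normal series.} List the subsets of $X$ with at most $c$ elements as $U_0=\emptyset,U_1,\dots,U_r$, in order of non-decreasing size. Put $N_j=\bigcap_{i\le j}\ker\pi_{U_i}$. The retractions commute, so they preserve $N_j$ and descend to $M/N_j$.

We have $N_0=M$ and $N_r=1$. For if $1\ne a\in N_r$, take $S$ minimal with $\pi_S(a)\ne1$; then $\pi_S(a)$ contradicts Lemma~\ref{nilp}(c). For $a\in N_{j-1}$ we have
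\begin{equation}\label{layer}
a^{-1}\pi_{U_j}(a)\in N_j,\qquad\text{and}\qquad \pi_T(a)\in N_j\ \text{ if }U_j\not\subseteq T .
\end{equation}
The second statement holds because $U_j\cap T$ occurs earlier in the list.

{\it Step 4: induction along the series.} We prove the assertion for $M/N_j$ by induction on $j$. It is clear for $j=0$. To simplify notation, write $M$ for $M/N_j$, and put $Z=N_{j-1}/N_j$, $\bar M=M/Z$ and $U=U_j$. By \eqref{layer}, the kernel of $M_S\to\bar M_S$ is $Z$ if $U\subseteq S$ and is trivial otherwise.

Regard the projective $\bar M$-diagram $\bar P_T$ as an $M$-diagram. Let $\mathcal E$ be a free resolution of $R$ over $RZ$ with $E_0=RZ$. Consider the complex of diagrams whose value at $S$ is
\[
\begin{cases}
RM_S\otimes_{RZ}\mathcal E&\text{if }T\cup U\subseteq S,\\
RM_S\text{ in degree }0&\text{if }T\subseteq S\text{ and }U\not\subseteq S,\\
0&\text{otherwise.}
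\end{cases}
\]
It resolves $\bar P_T$. Its term in degree $0$ is $P_T$, and its other terms are sums of copies of $P_{T\cup U}$. So $L_qJ_S\bar P_T\ne0$ implies $S=T$ if $q=0$, and $S=T\cup U$ if $q\ge1$.

By the inductive hypothesis and Step 2, $\underline R$ has a resolution $(\bar Q_p)$ in which $\bar Q_p$ is a sum of $\bar P_T$ with $|T|\le t_p$. There is a hyperhomology spectral sequence
\[
E^1_{pq}=L_qJ_S(\bar Q_p)\ \Longrightarrow\ L_{p+q}J_S(\underline R).
\]
Let $p+q=k\ge2$ and $E^1_{pq}\ne0$. If $q=0$ then $|S|\le t_k$. If $q\ge1$ then $|S|\le t_{k-1}+c=t_k$. This proves the assertion for $k\ge2$, and Step 1 covers $k\le1$.
\end{proof}

\subsection{Sharpness of the range}

\begin{proposition}\label{nonvanish}
Let $\lambda:H\to(R,+)$ be a homomorphism, and let $h\in H$ satisfy $\lambda(h)=1$. If $k\ge1$ and $|S|=t_k$, then $d(S)=k$ and $\Hh_k(\cK(S))$ maps $R$-linearly onto $R$.
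\end{proposition}

\begin{proof}
By Proposition~\ref{vanish} and Lemma~\ref{BK}, it is enough to find an $R$-valued cocycle and a cycle of $\cB(S)$ in degree $k$ that pair to $\pm1$.

Write $S=\{x_0\}\sqcup S_1\sqcup\dots\sqcup S_{k-1}$ with $|S_j|=c$. Choose $y_j\in S_j$ and put $E=S\setminus\{y_1,\dots,y_{k-1}\}$. Consider the commutative ring
\[
Y=R[\varepsilon_x\ (x\in E),\ a_1,\dots,a_{k-1}]/(\varepsilon_x^2,\ a_j^c),
\]
and put $a_0=-(a_1+\dots+a_{k-1})$.

{\it The cocycle.} For $0\le j<k$ we let $M_S$ act on $Y$ by affine maps $w\mapsto\theta_j(g)w+u_j(g)$. For $b\in H_x$ put
\[
\begin{array}{lll}
\theta_j(b)=1+\lambda(b)\varepsilon_xa_j&\text{if }x\in E,&\text{and $1$ otherwise;}\\
u_0(b)=\lambda(b)\varepsilon_x&\text{if }x\in E,&\text{and $0$ otherwise;}\\
u_j(b)=\lambda(b)&\text{if }x=y_j,&\text{and $0$ otherwise}\quad(j\ge1).
\end{array}
\]
Since $\varepsilon_x^2=0$, these formulae define actions of each $H_x$, and so of the free product. For $j=0$ the non-trivial maps have the form $w\mapsto w+\lambda(b)\varepsilon_x(a_0w+1)$, and they commute. For $j\ge1$ the maps lie in $Y\rtimes(1+a_jY)$, which is nilpotent of class at most $c$ because $a_j^c=0$. So all the actions factor through $M_S$. We have
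\begin{equation}\label{crossed}
u_j(gg')=u_j(g)+\theta_j(g)u_j(g'),\qquad \theta_0(g)\cdots\theta_{k-1}(g)=1 .
\end{equation}
The second identity holds on each $H_x$ because $\sum_ja_j=0$, and hence on $M_S$.

Let $f(g_0,\dots,g_k)$ be the coefficient of the monomial $\prod_{x\in E}\varepsilon_x\prod_{j\ge1}a_j^{c-1}$ in
\[
\prod_{j=0}^{k-1}\bigl(u_j(g_{j+1})-u_j(g_j)\bigr).
\]
This product is a cup product of coboundaries, so $f$ is a cocycle on $\cC(S)$. By \eqref{crossed} it is $M_S$-invariant.

A simplex whose support omits a point $x\in S$ can be translated into $M_{S\setminus\{x\}}$. On that subgroup $u_j$ vanishes if $x=y_j$, and $\varepsilon_x$ does not occur if $x\in E$. So $f$ vanishes on the simplex, and $f$ is a cocycle on $\cB(S)$.

{\it The cycle.} Let $h_x$ be the copy of $h$ in $H_x$. Put $z_0=h_{x_0}$. For $j\ge1$ let $z_j$ be the commutator of length $c$ in the elements $h_x$, $x\in S_j$, that begins with $h_{y_j}$. (If $c=1$, then $z_j=h_{y_j}$.) By Lemma~\ref{nilp}(a), $z_j$ commutes with every $H_x$ with $x\notin S_j$. So $z_0,\dots,z_{k-1}$ commute. Summing over the permutations $\tau$ of $\{0,\dots,k-1\}$, put
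\[
\zeta=\sum_\tau\sgn(\tau)\,\bigl(1,\ z_{\tau(0)},\ z_{\tau(0)}z_{\tau(1)},\ \dots,\ z_{\tau(0)}\cdots z_{\tau(k-1)}\bigr).
\]
In $\partial\zeta$ the inner faces cancel in pairs. Each first or last face is a translate of a simplex that omits one of the $z_j$, so its support is a proper subset of $S$. Thus $\zeta$ is a cycle of $\cB(S)$.

We have $u_i(z_j)=0$ for $i\ne j$. For $i\ge1$ this holds because $z_j$ does not involve $y_i$, and for $i=0$ because $h_{y_j}$ acts trivially. The commutator of translation by $w$ with multiplication by $\mu$ is translation by $(1-\mu)w$. Hence
\[
u_0(z_0)=\varepsilon_{x_0},\qquad u_j(z_j)=\pm a_j^{c-1}\prod_{x\in S_j\setminus\{y_j\}}\varepsilon_x\quad(j\ge1).
\]
By \eqref{crossed}, only $\tau=\mathrm{id}$ contributes to $f(\zeta)$. The factors $\theta_j(z_0\cdots z_{j-1})\in1+a_jY$ have no effect, since $a_j^c=0$. Therefore $f(\zeta)=\pm1$.
\end{proof}

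\subsection{Proofs of Theorem B and Theorem C}
The sets whose size is not one of the numbers $t_i$ are handled by the following lemma.

\begin{lemma}\label{monotone}
Let $G$ be of type $FP_m(R)$. Suppose that for $1\le i\le m$ the subsets $S\subseteq X$ with $|S|=t_i$ form finitely many orbits and have $G_S$ of type $FP_{m-i}(R)$. Then for $1\le i\le m$ the action on $X^{t_i}$ has finitely many orbits and stabilizers of type $FP_{m-i}(R)$.
\end{lemma}

\begin{proof}
If $X$ is finite, all stabilizers have finite index in $G$. So let $X$ be infinite. Every set of size at most $t_m$ lies in one of size $t_m$, so $G$ has finitely many orbits on $X^{t_m}$.

We prove by downward induction on $|S|$ that $G_S$ is of type $FP_{m-i}(R)$ whenever $|S|\le t_i$ and $1\le i\le m$. We may assume that $|S|<t_i$. Consider the standard resolution of $R$ by the $RG_S$-modules $R[(X\setminus S)^{j+1}]$. For $j\le m-i$ we have $|S|+j+1\le t_{i+j}\le t_m$. So $G_S$ has finitely many orbits on $(X\setminus S)^{j+1}$, and the stabilizers are groups $G_T$ with $|S|<|T|\le t_{i+j}$. By induction the $j$-th module is of type $FP_{m-i-j}$. Repeated use of Lemma~\ref{basic}(a) shows that $R$ is of type $FP_{m-i}$ over $RG_S$.
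\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{nilp}(b), if $H$ is of type $FP_m(R)$ then so is every $M_S$.

Assume condition 2. Let $S\ne\emptyset$ and $d(S)=i\le m$. By Proposition~\ref{vanish}, $i\ge1$ and $|S|\le t_i$, so $S$ is the set of entries of a point of $X^{t_i}$. Hence such sets form finitely many orbits, and $G_S$ is of type $FP_{m-i}(R)$. The empty set is covered by the hypothesis on $G$. Lemma~\ref{numerical}(a) and Theorem A give condition 1.

Assume condition 1. Theorem A with $S=\emptyset$ shows that $G$ is of type $FP_m(R)$, and Lemma~\ref{numerical}(b) shows the same for $H$. In particular $H$ is finitely generated, so it maps onto $\z$ if its abelianization is infinite. Under either hypothesis, Proposition~\ref{nonvanish} therefore applies. By Theorem A and Lemma~\ref{numerical}(a), the hypotheses of Lemma~\ref{monotone} hold, and condition 2 follows.
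\end{proof}

\begin{proof}[Proof of Theorem C]
For the homological statement it remains to prove necessity when $H$ is not perfect and $m\le3$. As above, $G$ and $H$ are of type $FP_m$. So $H$ maps onto some $\z/p$, and Theorem B gives condition 2 over $\mathbb F_p$. For $i\ge2$ we have $m-i\le1$, so the condition does not depend on the ring. For $i=1$ it holds over $\z$ by Theorem A and Lemma~\ref{numerical}(a), since $\Hh_1(\cK(\{x\}))=\Aug(\z H)$ is free abelian and non-zero.

For the homotopical statement we may take $m\ge2$. We must show that, given condition 2, the group $\Gamma$ is finitely presented if and only if $H$ and $G$ are.

Suppose that $H$ and $G$ are finitely presented. The group $W\rtimes G$ is obtained from the free product of $G$ with one $H_x$ for each orbit by imposing $[G_{\{x\}},H_x]=1$. As the $G_{\{x\}}$ are finitely generated, it is finitely presented. By Lemma~\ref{nilp}(a), the kernel of $W\rtimes G\to\Gamma$ is normally generated by the kernels of the maps $\ast_{x\in S}H_x\to M_S$ with $|S|\le c+1$. Finitely many $S$ suffice, since $G$ has finitely many orbits on $X^{c+1}$. Each of these kernels is finitely normally generated, because $M_S$ is finitely presented by Lemma~\ref{nilp}(b). So $\Gamma$ is finitely presented.

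Conversely, let $\Gamma$ be finitely presented. Since $H$ is finitely generated and $G$ has finitely many orbits on $X^2$, the quotient $H\wr_XG$ is obtained by adding finitely many relations. By \cite[Theorem~1.1]{Cor}, a finitely presented wreath product with $X\neq\emptyset$ has $H$ and $G$ finitely presented.
\end{proof}

\section{Examples}\label{examples}

\subsection{The answer depends on the class}\label{class}
We need an action that separates the conditions for $c=1$ and $c=2$.

\begin{proposition}\label{action}
There is a finitely presented group $G$ acting $2$-transitively on a set $X$, with finitely presented point stabilizers and infinitely many orbits on $X^3$.
\end{proposition}

\begin{proof}
Let $\Lambda=\z\langle s^{\pm1},t^{\pm1}\rangle/(ts-(s+1)t)$ and $V=\Lambda/\Lambda(2s-1)$. The elements $s+n=t^nst^{-n}$ are invertible. With their inverses they generate a commutative subring $D$, and $\Lambda=\sum_nt^nD$. The image of $D$ in $V$ is a quotient of $\z[s,(s+n)^{-1}:n\in\z]/(2s-1)=\q$.

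The rule $s\cdot t^n=(\frac12-n)t^n$ makes $\q[t^{\pm1}]$ a $\Lambda$-module. By the previous paragraph, the map $V\to\q[t^{\pm1}]$ with $1\mapsto1$ is an isomorphism. Since $s$ has distinct eigenvalues, a non-zero submodule contains a non-zero monomial, and hence is all of $V$. So $V$ is simple, and $\Lambda$ acts $\q$-linearly.

Let $L=\mathrm{St}_5(\Lambda)$ be the Steinberg group, with its usual generators $e_{ij}(\alpha)$. Krsti\'c and McCool \cite{KMc} proved that $\mathrm{St}_n(\Lambda)$ is finitely presented for every finitely presented ring $\Lambda$ and every $n\ge4$. Let $G=V^5\rtimes L$ act affinely on $X=V^5$. The stabilizer of $0$ is $L$. If one coordinate of a vector is non-zero, then $L$ can change any other coordinate at will, because $V$ is simple. So the action is $2$-transitive. For $w\ne0$, the triples $(0,w,qw)$ with $q\in\q$ lie in different orbits.

The group $G$ is obtained from $\Lambda^5\rtimes L$ by adding one relation. It remains to present the latter finitely, which is a commutator calculation of the usual Steinberg kind. The subgroup $L_i=\langle e_{jk}(\alpha):k\ne i\rangle$ is finitely generated, since $\Lambda$ is finitely generated and $e_{jk}(\alpha\beta)=[e_{jl}(\alpha),e_{lk}(\beta)]$ for $l\notin\{i,j,k\}$. So
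\[
\tilde G=\langle L,v_1,\dots,v_5\mid [L_i,v_i]=1,\ [e_{ji}(1),v_i]=v_j,\ [v_i,v_j]=1\ \ (i\ne j)\rangle
\]
is finitely presented, and it maps to $\Lambda^5\rtimes L$ with the $v_i$ going to the standard basis.

Put $w_{ki}(\alpha)=[e_{ki}(\alpha),v_i]$. This element commutes with $v_j$ for $j\ne i$. For distinct $i,j,k$, the identity $[xy,z]={}^x[y,z]\,[x,z]$ gives
\begin{equation}\label{st}
{}^{e_{kj}(\alpha)}w_{ji}(\beta)={}^{e_{ki}(\alpha\beta)}w_{ji}(\beta)\cdot w_{ki}(\alpha\beta).
\end{equation}
With $\beta=1$ this gives $w_{kj}(\alpha)=w_{ki}(\alpha)$; call the common value $v_k(\alpha)$. Choosing $i$ suitably, we see that $v_k(\alpha)$ commutes with every $v_j$, and with $e_{lj}(\beta)$ whenever $j\ne k$. Hence it commutes with every $v_l(\beta)$. The same commutator identity shows that $v_k(\alpha)$ is additive in $\alpha$, and \eqref{st} becomes ${}^{e_{kj}(\alpha)}v_j(\beta)=v_j(\beta)v_k(\alpha\beta)$. So the elements $v_k(\alpha)$ define an inverse map $\Lambda^5\rtimes L\to\tilde G$.
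\end{proof}

For this action, $\z\wr_XG$ is finitely presented, whereas $\z\wr^c_XG$ is not of type $FP_2$ for any $c\ge2$. If $H$ is perfect and finitely presented, then $H\wr_X^cG=H\wr_XG$ is finitely presented for every $c$. So Theorem B does not extend to perfect groups.

\subsection{The answer depends on the coefficients}

\begin{proposition}
Let $G$ and $X$ be as in Proposition~\ref{action}, and let $p\ge5$ be prime. Then $(\z/p)\wr^2_XG$ is of type $FP_2(\mathbb C)$, although condition 2 of Theorem B fails for $m=2$. It is not of type $FP_2(\mathbb F_p)$.
\end{proposition}

\begin{proof}
The last claim follows from Theorem B. Let $R=\mathbb C$. By Theorem A and Proposition~\ref{vanish}, it suffices to show that $\Hh_2(\cK(S))=0$ for $S=\{1,2,3\}$. We use an angle estimate of the kind found in \cite{DJ,EJ}.

The group $M_S$ is finite of class at most $2$. We must show, for each irreducible unitary representation $V$, that
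\[
\bigoplus_{i<j}V^{M_{\{i,j\}}}\to\bigoplus_iV^{H_i}\to V
\]
is exact. After a change of signs, the second map is summation. Let $e_i$ and $e_{ij}$ be the orthogonal projections onto $V^{H_i}$ and $V^{M_{\{i,j\}}}$. Suppose that $(w_1,w_2,w_3)$ has sum zero and is orthogonal to the image of the first map. Then $e_{ij}w_i=e_{ij}w_j$.

The commutator of generators of $H_i$ and $H_j$ acts as a scalar. If the scalar is $1$, then $e_ie_j=e_{ij}$, so $\langle w_i,w_j\rangle=\|e_{ij}w_i\|^2\ge0$. Otherwise each non-trivial element of $H_j$ moves $V^{H_i}$ to another eigenspace of $H_i$. Then $e_ie_je_i=e_i/p$, and $|\langle w_i,w_j\rangle|\le p^{-1/2}\|w_i\|\|w_j\|$. Therefore
\[
0=\|w_1+w_2+w_3\|^2\ge(1-2p^{-1/2})\sum_i\|w_i\|^2,
\]
and all $w_i$ vanish.
\end{proof}

\subsection{The retractions and the splitting are needed}
Let $M$ be the group of finitary permutations of $X=\z$, let $M_S=\mathrm{Sym}(S)$, and let $G=\z$ act by translation. Then $M\rtimes G$ is finitely generated, although $d(S)=1$ for each of the infinitely many orbits of two-element sets. So an equivariant family of subgroups cannot replace the retractions in Theorem A.

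Nor does the criterion extend to non-split extensions, such as the wreath-like products of \cite{CIOS}. Write $z=[a,b]$ and let
\[
\Gamma=\langle a,b,s,t\mid [a,t],\ [s,b],\ [s,t],\ [z,a],\ [z,b],\ [z,st^{-1}]\rangle .
\]
The subgroup $\langle a,b,st^{-1}\rangle$ is normal and has $z$ in its centre, and together with $s$ it generates $\Gamma$. So the normal closure $M$ of $z$ is abelian and is generated by the elements $s^nzs^{-n}$. These are independent, as the representation in $GL_3(\z[q^{\pm1}])$ given by
\[
a\mapsto e_{12}(1),\quad b\mapsto e_{23}(1),\quad s\mapsto\mathrm{diag}(q,1,1),\quad t\mapsto\mathrm{diag}(1,1,q^{-1})
\]
shows. Thus $M=\z^{(X)}$ with $X=\z$. The quotient $G=\Gamma/M$ is a direct product of two free groups of rank $2$, and it acts on $X$ by translations. The group $\Gamma$ is finitely presented, yet $G$ has infinitely many orbits on $X^2$.

\end{document}
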